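\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of decay for liquid crystals]
{A Short Proof of Optimal Decay for the Liquid Crystal System in $H^m(\R^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Dai and Schonbek: for small
integrable data, all spatial derivatives of a regular solution to the
Ginzburg--Landau liquid crystal system in $\R^3$ decay at the rates of the heat
equation. A convex function of the director field reduces its decay to that of a
passive scalar. One energy inequality and one Fourier splitting then give the
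rates of all orders together. No earlier decay result for the system is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time decay of solutions to the following model for a
nematic liquid crystal filling $\R^3$:
\begin{equation}\label{LCD}
\begin{split}
u_t+u\cdot\nabla u+\nabla\pi&=\Delta u-\nabla\cdot(\nabla d\otimes\nabla d),\\
d_t+u\cdot\nabla d&=\Delta d-f(d),\\
\nabla\cdot u&=0.
\end{split}
\end{equation}
The unknowns are the velocity $u$ and the director field $d$, both with values in
$\R^3$, and the pressure $\pi$. The viscosity is normalized to one, the matrix
$\nabla d\otimes\nabla d$ has entries $\partial_id\cdot\partial_jd$, and the term
\[
f(d)=\eta^{-2}(|d|^2-1)d,\qquad \eta>0,
\]
penalizes deviations of $d$ from unit length. We fix a unit vector $w_0$ and take
initial data $(u_0,d_0)$ such that
\begin{equation}\label{data}
\nabla\cdot u_0=0,\qquad |d_0|=1,\qquad
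u_0,\ d_0-w_0\in L^1(\R^3)\cap H^m(\R^3)\ \text{ for all } m.
\end{equation}

System \eqref{LCD} is a simplification of the Ericksen--Leslie theory, and its
analysis goes back to Lin and Liu \cite{LL}. In the whole space, Dai, Qing and
Schonbek \cite{DQS} constructed global regular solutions for small data. They
obtained the optimal decay of $d-w_0$ in $L^p$ for finite $p$, and preliminary
rates for $u$ and $\nabla d$. Starting from these estimates, Dai and Schonbek
\cite{DS} proved that all derivatives of $u$ and $d-w_0$ decay at the rates of
the heat equation. Gao, Tao and Yao \cite{GTY} adapted the scheme of \cite{DS} to
the model with the constraint $|d|=1$. For general parabolic systems, Guterres,
Niche, Perusato and Zingano \cite{GNPZ} deduce the decay of higher derivatives by
induction, once the $L^2$ rate and suitable bounds on the nonlinearity are known.

The proof in \cite{DQS,DS} improves the rates in stages. It passes through
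uniform $L^p$ bounds for $d-w_0$, an induction over $p=2^k$, uniform $H^m$
bounds, two Fourier splittings for $u$ and one for $\nabla d$, several
provisional $L^\infty$ rates, and an induction on $m$ with a further splitting at
each step. We replace these stages by three steps, which involve no provisional
rate and no induction on decay estimates. Write $v=d-w_0$.
\begin{enumerate}
\item The convex function $|v|-2w_0\cdot v$ is comparable to $|v|$, and it is a
subsolution of $\partial_t+u\cdot\nabla-\Delta$ wherever $|v|\le\frac12$. This
gives at the outset the rate $\|v\|_{L^\infty}\le C(1+t)^{-3/2}$, which in
\cite{DS} is the last estimate to be reached.
\item That rate is integrable in time. Hence a crude energy inequality for
$(u,v,\nabla v)$, of the same form at every order, is sufficient.
\item One Fourier splitting gives the optimal rates of all orders up to a common
factor, and the linear Gronwall inequality shows that this factor is bounded.
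\end{enumerate}

What we add is the subsolution in the first step and the resulting arrangement
of the proof. The tools are known. Maximum principles for $|d|$ and for a
component of $d$ appear in \cite{LL} and \cite[Section 2]{LW}, and convex
functions of the solution are the standard device in the theory of invariant
regions \cite{CCS}. The decay of a passive scalar follows from Nash's argument
\cite{Na}. The sign of the linearization of $f$ at $w_0$ is already used in
\cite{DQS}. Fourier splitting is due to Schonbek \cite{S1,S2}. Estimating the low
frequencies by the unknown energy is an idea found in Wiegner \cite{W}, and a
Gronwall argument is used to close such an estimate in \cite{BN}, where it is
credited to Zhang. Guo and Wang \cite{GW} likewise combine an energy inequality
at each order with one low frequency bound.

Section \ref{sec:pre} contains the statement of the theorem and the classical
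inequalities we need. The three steps are carried out in Sections \ref{sec:d},
\ref{sec:energy} and \ref{sec:decay}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $D^mg$ for the tensor of all
spatial derivatives of order $m$, and
$\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. Constants $C$ depend only on $\eta$
and the initial data. Constants $C_m$ may also depend on $m$.

The theorem of Dai and Schonbek is a statement about the solutions furnished by
the following existence result. We record only the part that we use.

\begin{Theorem}[{\cite[Theorem 1.1]{DQS}}]\label{exist}
There is $\epsilon_0>0$ with the following property. If the data satisfy
\eqref{data} and $\|u_0\|_{H^1}^2+\|d_0-w_0\|_{H^2}^2\le\epsilon_0$, then
\eqref{LCD} has a global classical solution such that, for some
$\alpha\in(0,1)$ and all $T>0$,
\begin{equation}\label{reg}
u,\ d\in C^{1+\alpha/2,2+\alpha}((0,T)\times\R^3),
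\end{equation}
and
\begin{equation}\label{energy}
\begin{split}
&\sup_{t\ge0}\big(\|u\|_2^2+\|\nabla d\|_2^2\big)\\
&\quad+\int_0^\infty\big(\|\nabla u\|_2^2+\|\Delta u\|_2^2
+\|\Delta d-f(d)\|_2^2+\|\nabla\Delta d\|_2^2\big)\,dt\le C.
\end{split}
\end{equation}
\end{Theorem}

We shall prove the main theorem of \cite{DS}, which is the following.

\begin{Theorem}\label{main}
Let $(u,\pi,d)$ be the solution of Theorem \ref{exist}. For every integer
$m\ge0$ and every $t\ge0$,
\begin{align}
\|D^mu(t)\|_2^2+\|D^m(d(t)-w_0)\|_2^2&\le C_m(1+t)^{-(m+\frac32)},
\label{dec2}\\
\|D^mu(t)\|_\infty+\|D^m(d(t)-w_0)\|_\infty&\le C_m(1+t)^{-\frac{m+3}{2}}.
\label{decinf}
\end{align}
\end{Theorem}

\begin{Remark}
In \cite{DS} the left side of \eqref{dec2} is written with the symbol
$\|\cdot\|_{H^m}$. The quantity estimated there is the seminorm
$\|D^m\cdot\|_2$, and the result is quoted in this form in \cite{GTY}. With the
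full norm the estimate would be false for $m\ge1$; see Remark \ref{sharp}.
\end{Remark}

\begin{Remark}
Smallness enters our proof only through \eqref{reg} and \eqref{energy}, so
$\epsilon_0$ is never decreased. For a solution with these two properties, the
proof of \eqref{dec2} at a given order $m$ uses only $|d_0|=1$,
$u_0\in L^1\cap H^m$ and $d_0-w_0\in L^1\cap H^{m+1}$. Property \eqref{reg} is
used only qualitatively: it makes $u$, $d$ and $\nabla d$ bounded on finite time
intervals.
\end{Remark}

We need two standard consequences of the Gagliardo--Nirenberg inequalities
\cite{Ni}: Agmon's inequality and Moser's product inequality (for the latter see
also \cite[Lemma 3.4]{MB}).

\begin{Proposition}
For $g\in H^2(\R^3)$,
\begin{equation}\label{agmon}
\|g\|_\infty^2\le C\|Dg\|_2\|D^2g\|_2.
\end{equation}
For $m\ge0$ and $g,h\in H^m(\R^3)\cap L^\infty(\R^3)$,
\begin{equation}\label{moser}
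\|D^m(gh)\|_2\le C_m\big(\|g\|_\infty\|D^mh\|_2+\|h\|_\infty\|D^mg\|_2\big).
\end{equation}
\end{Proposition}

We also need two facts about the linear operator
\[
L=\partial_t+u\cdot\nabla-\Delta .
\]
The first is the maximum principle \cite[Chapter 2]{F}: if $h$ and $c$ are
bounded on $[0,T]\times\R^3$, $h$ is continuous, $Lh+ch\ge0$ classically for
$t>0$, and $h(0)\ge0$, then $h\ge0$. The second is Nash's estimate. We recall its
proof to show that the drift plays no role.

\begin{Proposition}\label{nash}
Let $\theta_0\in L^1\cap L^\infty$ be continuous and nonnegative, and let
$\theta$ be the bounded solution of $L\theta=0$, $\theta(0)=\theta_0$. Then, with
an absolute constant $C$,
\[
\|\theta(t)\|_1=\|\theta_0\|_1,\qquad
\|\theta(t)\|_\infty\le\min\big\{\|\theta_0\|_\infty,\
Ct^{-3/2}\|\theta_0\|_1\big\}.
\]
\end{Proposition}

\begin{proof}
The maximum principle gives $0\le\theta\le\|\theta_0\|_\infty$. Since
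$\nabla\cdot u=0$, the integral of $\theta$ is conserved and, by Nash's
inequality \cite{Na},
\[
\frac{d}{dt}\|\theta\|_2^2=-2\|\nabla\theta\|_2^2
\le-C^{-1}\|\theta_0\|_1^{-4/3}\|\theta\|_2^{10/3}.
\]
So the solution operator over any time interval of length $\tau$ maps $L^1$ to
$L^2$ with norm at most $C\tau^{-3/4}$. The adjoint equation has the same form
after time is reversed, so the same bound holds from $L^2$ to $L^\infty$. Compose
the two bounds with $\tau=t/2$.
\end{proof}

\section{Optimal decay rate of $d-w_0$}\label{sec:d}

In this section we bound $v=d-w_0$ pointwise by a solution of $L\theta=0$.

\begin{Lemma}\label{le:d}
We have $|v|\le2$ and, for all $t\ge0$,
\[
\|v(t)\|_1\le C,\qquad \|v(t)\|_\infty\le C(1+t)^{-3/2}.
\]
\end{Lemma}

\begin{proof}
Let $\rho=1-|d|^2=-2w_0\cdot v-|v|^2$. The equation for the director gives
\[
Lv=\eta^{-2}\rho\,d,\qquad L\rho+2\eta^{-2}|d|^2\rho=2|\nabla d|^2\ge0.
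\]
As $\rho(0)=0$, the maximum principle yields $\rho\ge0$. Thus $|d|\le1$,
$|v|\le2$, and
\begin{equation}\label{rho}
0\le\rho\le-2w_0\cdot v\le2|v|.
\end{equation}
For $\delta>0$ let $g(v)=\sqrt{|v|^2+\delta^2}-\delta$. This function is smooth
and convex, with $0\le g(v)\le|v|$ and $|\nabla g|\le1$. Define
\[
\phi=g(v)-2w_0\cdot v .
\]
By \eqref{rho}, $\rho+g(v)\le\phi\le3|v|$. Convexity gives
$L(g(v))\le\nabla g(v)\cdot Lv$. Since $|d|\le1$ and $w_0\cdot d\ge1-|v|$, it
follows that
\[
L\phi\le\eta^{-2}\rho\,\big(\nabla g(v)-2w_0\big)\cdot d
\le\eta^{-2}\rho\,(2|v|-1)\le b(t)\phi,
\]
where $b(t)=\eta^{-2}(2\|v(t)\|_\infty-1)_+$. Let $L\theta=0$ with
$\theta(0)=|d_0-w_0|$. Apply the maximum principle to
$3\theta-\phi\exp(-\int_0^tb)$ and let $\delta\to0$. The result is
\begin{equation}\label{compare}
|v(x,t)|\le3\exp\Big(\int_0^tb(s)\,ds\Big)\,\theta(x,t).
\end{equation}
In particular $v(t)\in L^2$. Using $(s-1)_+\le s^8$, then \eqref{agmon}, and then
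$\|D^2v\|_2^2\le\|\nabla v\|_2\|\nabla\Delta v\|_2$, we find
\[
b\le C\|v\|_\infty^8\le C\|\nabla v\|_2^4\|D^2v\|_2^4
\le C\|\nabla d\|_2^6\|\nabla\Delta d\|_2^2 .
\]
Hence $\int_0^\infty b\,dt\le C$ by \eqref{energy}. The lemma now follows from
\eqref{compare} and Proposition \ref{nash}.
\end{proof}

For the rest of the paper we put
\[
U=(u,v,\nabla v),\qquad E_m(t)=\|D^mU(t)\|_2^2,\qquad
a(t)=\|U(t)\|_\infty^2+\|v(t)\|_\infty .
\]

\begin{Corollary}\label{cor}
We have $\sup_{t\ge0}E_0(t)\le C$ and $\int_0^\infty a(t)\,dt\le C$.
\end{Corollary}

\begin{proof}
Lemma \ref{le:d} gives $\|v\|_2^2\le\|v\|_1\|v\|_\infty\le C(1+t)^{-3/2}$, which
together with \eqref{energy} bounds $E_0$. By \eqref{rho},
$|f(d)|\le2\eta^{-2}|v|$. So $\|f(d)\|_2^2$ is integrable in time, and by
\eqref{energy} so is $\|\Delta d\|_2^2$. By \eqref{agmon},
\[
\|u\|_\infty^2+\|\nabla d\|_\infty^2\le
C\big(\|\nabla u\|_2\|\Delta u\|_2+\|\Delta d\|_2\|\nabla\Delta d\|_2\big),
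\]
and the right side is integrable in time. The remaining part of $a$ is at most
$3\|v\|_\infty$, which is integrable by Lemma \ref{le:d}.
\end{proof}

\section{An energy estimate of every order}\label{sec:energy}

In this section we treat the three components of $U$ as one unknown in a
semilinear heat system.

\begin{Lemma}\label{le:energy}
For every $m\ge0$ the function $E_m$ is locally absolutely continuous on
$[0,\infty)$, and
\begin{equation}\label{Em}
E_m'+E_{m+1}\le C_m\,a(t)\,E_m .
\end{equation}
\end{Lemma}

\begin{proof}
Write $f(w_0+v)=Av+Q(v)$. Here $Av=2\eta^{-2}(w_0\cdot v)w_0$, so that $A$ is a
constant nonnegative symmetric matrix, and $Q$ is a polynomial with only
quadratic and cubic terms. From \eqref{LCD},
\begin{equation}\label{sys}
\begin{split}
(\partial_t-\Delta)u+\nabla\pi
&=-\nabla\cdot(u\otimes u+\nabla v\otimes\nabla v),\\
(\partial_t-\Delta+A)v&=-\textstyle\sum_i\partial_i(u_iv)-Q(v),\\
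(\partial_t-\Delta+A)\partial_jv&=-\partial_j\big(u\cdot\nabla v+Q(v)\big).
\end{split}
\end{equation}
The right side has the form $\nabla\cdot B-(0,Q(v),0)$, where each monomial of
$B$ is a product of two components of $U$ or of three components of $v$. Since
$|v|\le2$, inequality \eqref{moser} gives
\begin{equation}\label{BQ}
\|D^mB\|_2\le C_m\|U\|_\infty E_m^{1/2},\qquad
\|D^mQ(v)\|_2\le C_m\|v\|_\infty E_m^{1/2}.
\end{equation}

These bounds also supply the regularity needed to integrate by parts. Suppose
that $U\in L^2(0,T;H^m)$, as is the case for $m=0$. Remove the pressure by the
Leray projection. As $U$ is bounded on $[0,T]\times\R^3$, \eqref{sys} and
\eqref{BQ} show that $(\partial_t-\Delta)U\in L^2(0,T;H^{m-1})$. Since
$U(0)\in H^m$, the linear theory of the heat equation gives
$U\in L^2(0,T;H^{m+1})\cap H^1(0,T;H^{m-1})$. This therefore holds for every
$m$, and $E_m$ is absolutely continuous on $[0,T]$.

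Now apply $D^m$ to \eqref{sys} and pair with $D^mU$. The pressure term vanishes
and the terms containing $A$ are nonnegative. Hence, by \eqref{BQ},
\[
\tfrac12E_m'+E_{m+1}\le\|D^mB\|_2E_{m+1}^{1/2}+\|D^mQ(v)\|_2E_m^{1/2}
\le\tfrac12E_{m+1}+C_m\,a\,E_m . \qedhere
\]
\end{proof}

\section{Decay of the solution and of its derivatives}\label{sec:decay}

In this section we apply Fourier splitting to \eqref{Em}. The low frequencies are
controlled by the nondecreasing function
\[
K(t)=1+\int_0^tE_0(s)^2\,ds,
\]
whose boundedness will come out at the end.

\begin{Lemma}\label{le:low}
For $|\xi|\le1$ and $t\ge0$ we have $|\hat U(\xi,t)|^2\le CK(t)$.
\end{Lemma}

\begin{proof}
For $|\xi|\le1$, both $|\hat v|$ and $|\widehat{\nabla v}|$ are at most
$\|v\|_1\le C$. For $u$, apply the Leray projection, whose symbol has norm one,
to the first equation of \eqref{sys}. Since
$\|u\otimes u+\nabla v\otimes\nabla v\|_1\le E_0$, Duhamel's formula and the
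Cauchy--Schwarz inequality give
\[
|\hat u(\xi,t)|\le\|u_0\|_1+\int_0^t|\xi|e^{-|\xi|^2(t-s)}E_0(s)\,ds
\le\|u_0\|_1+\Big(\frac12\int_0^tE_0^2\,ds\Big)^{1/2}. \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $m\ge0$, and let $k=m+2$ and $r=(k/(k+t))^{1/2}\le1$. By Plancherel's theorem
and Lemma \ref{le:low},
\[
r^2E_m\le E_{m+1}+r^{2m+2}\int_{|\xi|\le r}|\hat U|^2\,d\xi
\le E_{m+1}+CK(t)\,r^{2m+5}.
\]
Combining this with \eqref{Em}, we see that $Y=(k+t)^kE_m$ satisfies
\[
Y'=(k+t)^k\big(E_m'+r^2E_m\big)\le C_m\,a(t)\,Y+C_mK(t)(k+t)^{-1/2}.
\]
The function $a$ is integrable by Corollary \ref{cor}, and $K\ge1$ is
nondecreasing. So Gronwall's inequality gives $Y(t)\le C_mK(t)(k+t)^{1/2}$, that
is,
\begin{equation}\label{EK}
E_m(t)\le C_mK(t)(1+t)^{-(m+\frac32)}.
\end{equation}
Since $E_0$ is bounded, the case $m=0$ of \eqref{EK} implies
\[
K'=E_0^2\le CE_0\le C(1+t)^{-3/2}K .
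\]
Hence $K\le C$, and \eqref{EK} proves \eqref{dec2} for every $m$. Finally, by
\eqref{agmon},
\[
\|D^mU\|_\infty^4\le C_mE_{m+1}E_{m+2}\le C_m(1+t)^{-(2m+6)},
\]
which proves \eqref{decinf}.
\end{proof}

\begin{Remark}\label{sharp}
The following example, which is not needed for the proof, shows that the full
$H^m$ norm cannot be used in \eqref{dec2} when $m\ge1$. Take a unit vector
$e\perp w_0$, a small nonzero function $0\le\psi\in C_c^\infty(\R^3)$, and the
data $u_0=0$, $d_0=w_0\cos\psi+e\sin\psi$. The component $h=e\cdot v$ satisfies
$Lh=\eta^{-2}\rho h$. The maximum principle gives first $h\ge0$, and then
$h\ge\theta\ge0$, where $L\theta=0$ and $\theta(0)=\theta_0=\sin\psi$. By
Duhamel's formula and \eqref{dec2},
\[
\big|\hat\theta(\xi,t)-\exp(-|\xi|^2t)\,\hat\theta_0(\xi)\big|
\le|\xi|\int_0^t\|u\|_2\|v\|_2\,ds\le C|\xi|.
\]
As $\hat\theta_0(0)>0$, the function $|\hat\theta|$ is bounded below by a positive
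constant on the ball $|\xi|\le t^{-1/2}$ for all large $t$. For such $t$ we obtain
$\|d-w_0\|_{H^m}^2\ge\|\theta\|_2^2\ge ct^{-3/2}$ with $c>0$.
\end{Remark}

\end{document}
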